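# Sharp translation-continuity exponents for the local bilinear circular maximal operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei recently proved a translation-continuity estimate $L^8\times L^8\to L^4$ for the local bilinear circular maximal operator on the line, with an unspecified power $|h|^\eta$. We show that every $\eta<1/24$ is admissible there and that no $\eta>1/8$ is. For $L^8\times L^8\to L^r$ with $r\ge12$, the critical power is exactly $1/(2r)$. We also find all triples $(p,q,r)$ that admit a positive power, and we determine the critical power for all $p,q$ when $r\ge26$.

## 1. Introduction

For functions on $\mathbb R$ put
$$
\mathcal A_t(f,g)(x)=\frac1{2\pi}\int_0^{2\pi}f(x+t\cos\theta)\,g(x+t\sin\theta)\,d\theta,\qquad
\mathcal M(f,g)=\sup_{1\le t\le2}|\mathcal A_t(f,g)|,
$$
and let $\Delta_hf=f-f(\cdot-h)$. We study the estimate
$$
\|\mathcal M(\Delta_hf,g)\|_r+\|\mathcal M(f,\Delta_hg)\|_r\le C|h|^\eta\|f\|_p\|g\|_q\qquad(|h|\le1).\tag{1.1}
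$$
Throughout, $1\le p,q\le\infty$, $0<r\le\infty$ and $1/r\le1/p+1/q$. The last condition is necessary, as one sees by summing widely separated translates. Let $\eta^*(p,q,r)$ be the supremum of the $\eta>0$ for which (1.1) holds, with $\eta^*=0$ if there is none.

### Previous results

Christ–Zhou [CZ] and Dosidis–Ramos [DR] proved that the maximal operator is bounded when $p,q>2$ and $1/r=1/p+1/q$. Borges, Foster, Ou, Pipher and Zhou [BFOPZ] obtained continuity estimates for a fixed radius, using the smoothing inequality of [CZ]. Borges [B, Question 6.3] asked whether such estimates hold for $\mathcal M$.

Wei [W] answered this question by proving $\eta^*(8,8,4)>0$. By interpolation, Wei deduced positivity in the relative interior of the boundedness region, and for $2<p,q<\infty$ with $1/r=1/p+1/q$. The power in [W] depends on a Łojasiewicz exponent and other unspecified constants. To my knowledge this is the best previous result, and no explicit power was known for any triple.

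### New results

**Theorem 1.** If $p,q>6$, then
$$
\min\Big\{\frac1{24},\frac1{2r}\Big\}\le\eta^*(p,q,r)\le\frac1{2r}.
$$
In particular, $\eta^*(p,q,r)=1/(2r)$ for $r\ge12$, and $1/24\le\eta^*(8,8,4)\le1/8$.

For general exponents define
$$
\sigma=\min\Big\{\frac1{2r},\ \frac13\Big(1-\frac2p\Big),\ \frac13\Big(1-\frac2q\Big),\ \frac14\Big(1+\frac1r-\frac2p-\frac1q\Big),\ \frac14\Big(1+\frac1r-\frac1p-\frac2q\Big)\Big\}.
$$

**Theorem 2.** We have $\eta^*(p,q,r)>0$ if and only if $\sigma>0$. In that case
$$
\min\Big\{\sigma,\ \frac1{52},\ \frac3{56}\Big(1-\frac1p-\frac1q\Big)\Big\}\le\eta^*(p,q,r)\le\sigma .\tag{1.2}
$$
In particular, $\eta^*(p,q,r)=\max\{\sigma,0\}$ for all $p,q$ whenever $r\ge26$.

The bounds (1.2) also agree for some small $r$. For example, when $1/r=1/p+1/q$, the two theorems give
$$
\eta^*=\frac13\Big(1-\frac2p\Big)\quad(2<p\le2.1,\ q\ge5),\qquad
\eta^*=\frac1{2p}+\frac1{2q}\quad(r\ge12).
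$$
We do not close the gap at $(8,8,4)$, and we make no claim at the endpoint $\eta=\eta^*$.

### Method and tools

We use Wei's idea of removing one input by Cauchy–Schwarz, which produces a four-parameter family of curves indexed by pairs of circles. In [W] the degenerate parts of this family are cut out, and the theorem of Chen–Guo–Yang [CGY] is applied to the rest. The extremal examples lie in the degenerate parts, so we must treat those parts without loss.

We do this in three steps. We prove a version of the estimate of [CGY] that needs only Lipschitz dependence on the parameters. We verify its hypothesis using an explicit differential equation for the variations of the curves. Finally, we use the Erdős–Szekeres theorem to decide which input to remove.

Apart from textbook results, the proof rests on the following two theorems.

**Theorem A** (Bourgain–Demeter–Guth [BDG, Theorem 1.2]). Let $\mathsf E_I\psi(b)=\int_I\psi(y)e^{i(b_1y+b_2y^2+b_3y^3)}dy$. Let $Q\subset\mathbb R^3$ be a cube with centre $b^Q$ and side comparable to $N^3$, and put $\lambda_Q=1+N^{-3}|b-b^Q|$. For every $\delta>0$,
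$$
\|\mathsf E_{[0,1]}\psi\|_{L^{12}(Q)}\le C_\delta N^\delta\Big(\sum_{I}\|\mathsf E_I\psi\|^2_{L^{12}(\lambda_Q^{-300})}\Big)^{1/2},
$$
where $I$ runs over the partition of $[0,1]$ into $N$ equal intervals.

**Theorem B** (Kurdyka–Parusiński [KP, §1]). For each $n$ there is $M=M(n)$ with the following property. Every semialgebraic set $A\subset\mathbb R^k\times\mathbb R^n$ is a finite union of semialgebraic sets $A^i$ such that, for every $\pi\in\mathbb R^k$, any two points $a,b$ of the fibre $A^i_\pi$ are joined in that fibre by a path of length at most $M|a-b|$.

What matters in Theorem B is that the number of pieces is independent of $\pi$. Related cell decompositions were used for maximal functions by Zahl [Z].

We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ for two-sided bounds. When a frequency $\Lambda\ge1$ is present, $A\lessapprox B$ means $A\le C_\varepsilon\Lambda^\varepsilon B$ for every $\varepsilon>0$.

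## 2. Necessary conditions

We show that (1.1) implies $\eta\le\sigma$. This proves the upper bounds in both theorems.

**First example.** Near $u=2^{-1/2}$, let $\psi$ be a primitive of $u/(u+\sqrt{1-u^2})$. For $\theta$ near $\pi/4$, the sum $\psi(\cos\theta)+\psi(\sin\theta)$ is constant, and $\psi'(\cos\theta)+\psi'(\sin\theta)=1$. Hence
$$
\psi(x+\cos\theta)+\psi(x+\sin\theta)=\text{const}+x+O(x^2).
$$
Take $f=g=\chi e^{i\psi/h}$, where $\chi\ge0$ is a fixed narrow bump at $2^{-1/2}$. Then $\Delta_hf=(1-e^{-i\psi'})f+O(h)$, with $\psi'$ close to $1/2$. Thus $|\mathcal A_1(\Delta_hf,g)(x)|\gtrsim1$ for $|x|\le ch^{1/2}$. Letting $h\to0^+$ gives $\eta\le1/(2r)$.

**Second example.** Let $\kappa\to0^+$ and $\rho\in\{\kappa,1\}$. For $x=t\in[1,1+\rho]$, parametrize the circle by $u=t(1-\cos\theta)$, $v=t(1+\sin\theta)$. With $A=\sqrt{u/2}$ and $\theta$ small,
$$
\sqrt v=(\operatorname{sgn}\theta)A+\sqrt{t-A^2}.
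$$
Fix a small $c>0$ and a bump $\chi\ge0$ supported in $[1,2]$. Put $\mu=c/(\kappa^2\rho)$, $h=\kappa^3\rho$, and
$$
f(u)=\chi(A/\kappa)e^{-i\mu(A-A^2/2)}\mathbf 1_{u>0},\qquad g(v)=e^{i\mu\sqrt v}\,\mathbf 1_{[1-10\kappa,\,1+10\rho]}(v).
$$
Then $\Delta_hf=(1-e^{ic\kappa/(4A)})f+O(\kappa)$, with the error supported where $A\lesssim\kappa$.

For $\theta>0$, the phase of $f(u)g(v)$ is
$$
\mu\big(\sqrt{t-A^2}+A^2/2\big)=\mu\sqrt t+O(c).
$$
This branch therefore contributes $\gtrsim\kappa$ in modulus. For $\theta<0$ the phase has the additional term $-2\mu A$. Since $\mu\kappa\to\infty$, integration by parts shows that this branch contributes $o(\kappa)$. So (1.1) implies
$$
\kappa\rho^{1/r}\lesssim(\kappa^3\rho)^\eta\kappa^{2/p}\rho^{1/q}.
$$
The choice $\rho=1$ gives $3\eta\le1-2/p$. The choice $\rho=\kappa$ gives $4\eta\le1+1/r-2/p-1/q$. Exchanging the inputs gives the other two conditions.

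## 3. Reduction to a rescaled estimate

### Rescaling

From now on $p,q>2$. By [CZ, DR], at almost every $x$ the averages converge absolutely for all $t$.

Take a smooth partition of unity subordinate to the four arcs $\pm\cos\theta>0.7$ and $\pm\sin\theta>0.7$. Our hypotheses are symmetric in $p,q$. By reflection and exchange of the inputs, it suffices to bound both terms of (1.1) on the arc $\cos\theta>0.7$.

Decompose this arc smoothly according to the sign of $\theta$ and a dyadic number $\kappa\le1$. On each piece, $t(1-\cos\theta)=\kappa^2Y$ with $Y$ in
$$
\mathcal Y(\kappa,t)=\{Y\in[1,16]:\kappa^2Y\le0.3\,t\}.
$$
Introduce the coordinates
$$
x=\kappa\xi,\qquad x+t=\kappa^2E,\qquad u=\kappa^2U,\qquad v=\kappa V,
$$
and put $F(U)=f(\kappa^2U)$ and $G(V)=g(\kappa V)$. The relevant arc of the circle $(u-x)^2+(v-x)^2=t^2$ becomes
$$
U=E-Y,\qquad V=\xi+B,\qquad B=B(Y,t)=\pm\sqrt{Y(2t-\kappa^2Y)}.\tag{3.1}
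$$
The sign is fixed from now on. Uniformly in $\kappa$, we have $|B|\approx|\partial_YB|\approx1$, and all derivatives of $B$ are bounded.

Since $|d\theta|=\kappa\,dY/|B|$, the corresponding piece of $\mathcal A_t(f,g)(x)$ is $\kappa$ times
$$
\int F(E-Y)\,G(\xi+B(Y,t))\,\chi(Y)\,dY.\tag{3.2}
$$
Here $\chi$ is supported in $\mathcal Y(\kappa,t)$ and has uniformly bounded derivatives of each order.

Let $S(F,G)(\xi)$ be the supremum of the modulus of (3.2) over $t\in[1,2]$ and all $\chi$ supported in $\mathcal Y(\kappa,t)$ with $\|\chi\|_{C^3}\le1$. For $F,G\in L^2_{\rm loc}$ this is a supremum of continuous functions of $\xi$, so it equals a countable supremum. It therefore suffices to estimate *linearizations*, in which $(t,\chi)$ is a measurable function of $\xi$ taking finitely many values.

We use the norms
$$
\|F\|_{a,m}=\big\|\big(\|F\|_{L^a[k,k+1]}\big)_{k\in\mathbb Z}\big\|_{\ell^m}\qquad(1\le a,m\le\infty).
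$$
They are translation invariant up to a factor $2$, so convolution with an $L^1$ kernel is bounded on them. Hölder's inequality gives
$$
\|S(F,G)\|_m\lesssim\|F\|_{b,\infty}\|G\|_{b',m}\qquad(1\le b,m\le\infty).\tag{3.3}
$$

Let $P_1,P_2,P_4,\dots$ be an inhomogeneous Littlewood–Paley decomposition, with the multiplier of $P_\Lambda$ supported in $\Lambda/2\le|\zeta|\le2\Lambda$ for $\Lambda\ge2$. The main estimate is the following.

**Proposition 3.** Let $6<a<\infty$ and $\Lambda=\min(\Lambda_1,\Lambda_2)$. Uniformly in $\kappa$,
$$
\|S(P_{\Lambda_1}F,P_{\Lambda_2}G)\|_{12}\lessapprox(\kappa^3\Lambda)^{-1/24}\|F\|_{a,12}\|G\|_{a,12},\tag{3.4}
$$
$$
\|S(P_{\Lambda_1}F,P_{\Lambda_2}G)\|_{14}\lessapprox(\kappa^2\Lambda)^{-1/28}\|F\|_{a,14}\|G\|_{a,28}.\tag{3.5}
$$

We prove this in Sections 4–7. First we deduce the theorems.

### Localization and frequency summation

For $x\in[n,n+1]$, the maximal functions in (1.1) use only the values of $f,g$ on $[n-3,n+4]$. Since $1/r\le1/p+1/q$, Hölder's inequality in $n$ reduces (1.1) to inputs supported in $[-4,4]$. For such inputs, the estimate becomes stronger when $p$ or $q$ decreases or $r$ increases.

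Suppose that $r\ge1$ and $0<\eta<\eta'\le1$. Suppose also that, in two norms of the above type,
$$
\|S(P_{\Lambda_1}F,P_{\Lambda_2}G)\|_r\le A\Lambda^{-\eta'}\|F\|\,\|G\|\quad\text{for all }F,G,\Lambda_1,\Lambda_2.
$$
We claim that the $\kappa$-piece contributes to the left side of (1.1) at most
$$
CA\,\kappa^{1+1/r-2\eta}|h|^\eta\|F\|\,\|G\|.\tag{3.6}
$$

Let $\Lambda_*=\max(\Lambda_1,\Lambda_2)$. If $\Lambda_*>\Lambda$, integrate by parts once in (3.2), taking a primitive of the factor with the higher frequency. The resulting integrals have the same form, because $|\partial_YB|\approx1$ and the actual cutoff $\chi$ is smooth. Differentiating or integrating a piece of frequency $\Lambda_i$ amounts to convolving the input with a kernel of $L^1$ norm $O(\Lambda_i^{\pm1})$. We gain a factor $\Lambda/\Lambda_*$, so $\Lambda^{-\eta'}$ may be replaced by $\Lambda_*^{-\eta'}$.

Next, $\Delta_h$ becomes $\Delta_{h/\kappa^2}$ on $F$ and $\Delta_{h/\kappa}$ on $G$. In either case it gains a factor $\min(1,|h|\kappa^{-2}\Lambda_*)\le(|h|\kappa^{-2}\Lambda_*)^\eta$. The Littlewood–Paley series converge in $L^2$, and (3.2) is continuous on $L^2\times L^2$, so we may sum over $\Lambda_1,\Lambda_2$. The prefactor $\kappa$ and the substitution $x=\kappa\xi$ supply $\kappa^{1+1/r}$. This proves (3.6).

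### Proof of Theorem 1

We may assume $6<p=q\le12\le r<\infty$. Let $0<\eta<1/(2r)$. Use (3.4) with $a=p$, and (3.3) with $b=2$, $m=\infty$. Hölder's inequality gives
$$
\|S(P_{\Lambda_1}F,P_{\Lambda_2}G)\|_r\lessapprox(\kappa^3\Lambda)^{-1/(2r)}\|F\|_p\|G\|_p .
$$
Since $\|F\|_p\|G\|_p=\kappa^{-3/p}\|f\|_p\|g\|_p$, the total power of $\kappa$ in (3.6) is
$$
1+\frac1r-2\eta-\frac3{2r}-\frac3p>\frac12-\frac3{2r}>0.
$$
Summing over $\kappa$ proves (1.1). ∎

### Proof of Theorem 2

Let $\eta>0$ be smaller than the left side of (1.2). Choose $\eta_1>\eta$ such that
$$
\eta_1<\min\Big\{\frac1{2r},\ \frac1{52},\ \frac3{56}\Big(1-\frac1p-\frac1q\Big),\ \frac13\Big(1-\frac2p\Big),\ \frac14\Big(1+\frac1r-\frac2p-\frac1q\Big)\Big\}.\tag{3.7}
$$
Because $p,q>2$, this remains true when $p$ is replaced by $\min(p,26)$ and then $r$ by $\max(r,2)$. So assume $p\le26$ and $r\ge2$.

Put $\vartheta=28\eta_1$. Then $1/2<1-5\vartheta/6$ and $1/p+1/q<1-2\vartheta/3$. For $a>6$ close to $6$, it follows that
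$$
(1/p-\vartheta/a)_++(1/q-\vartheta/a)_+\le1-\vartheta .
$$
Hence there is $b\in[1,\infty]$ with
$$
\frac1p\le\frac\vartheta a+\frac{1-\vartheta}b,\qquad\frac1q\le\frac\vartheta a+\frac{1-\vartheta}{b'}.
$$
Since $2\eta_1<1/r\le1/2<1-26\eta_1$, there is also $m\ge1$ with $1/r=\vartheta/14+(1-\vartheta)/m$.

Apply bilinear complex interpolation to each linearization, with weight $\vartheta$ on (3.5) and $1-\vartheta$ on (3.3). The outer exponent for $F$ is $14/\vartheta>26\ge p$. We obtain
$$
\|S(P_{\Lambda_1}F,P_{\Lambda_2}G)\|_r\lessapprox(\kappa^2\Lambda)^{-\eta_1}\|F\|_p\|G\|_{q,n},\qquad\frac1n=\frac1r-\eta_1 .
$$
Our rescaled input $G$ is supported on $O(1/\kappa)$ unit intervals, so $\|G\|_{q,n}\lesssim\kappa^{-\max(1/q,1/n)}\|g\|_q$. The total power of $\kappa$ in (3.6) is therefore at least
$$
1+\frac1r-\frac2p-\max\Big(\frac1q,\frac1r-\eta_1\Big)-4\eta_1 .
$$
This is positive by the last two conditions in (3.7). Summing over $\kappa$ proves (1.2).

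Finally, let $r\ge26$ and $\sigma>0$. Then $\sigma\le1/52$. Adding the last two entries in the definition of $\sigma$ gives
$$
3\Big(1-\frac1p-\frac1q\Big)\ge8\sigma+1-\frac2r\ge8\sigma+\frac{48}{52}\ge56\sigma .
$$
So the two sides of (1.2) agree. ∎

## 4. A linear estimate for Lipschitz families of curves

For an interval $I=[s_I,s_I+\ell]$ define the scaled jet
$$
J_I\gamma=\big(\ell^j\gamma^{(j)}(s_I)/j!\big)_{j=0}^3\in\mathbb R^4,\qquad J=J_{[0,1]}.
$$
The next result is a Lipschitz, mixed-norm version of the four-parameter estimate in [CGY]. Its proof follows the bootstrapping scheme of [PS, BHS].

**Proposition 4.** For every $\varepsilon>0$ there are $L,C_\varepsilon>0$ with the following property. Let $R\ge1$, and let $\mathcal G$ be a finite set of real functions in $C^4[0,1]$ whose distinct members satisfy
$$
1\le|J\gamma-J\tilde\gamma|\le R,\qquad\|(\gamma-\tilde\gamma)^{(4)}\|_\infty\le L|J\gamma-J\tilde\gamma|.
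$$
Let $H(s,w)=\int\widehat H(s,\zeta)e^{i\zeta w}d\zeta$, where $\widehat H$ is bounded and supported in $1/4\le|\zeta|\le4$. If $\|\chi_\gamma\|_{C^3[0,1]}\le1$, then
$$
\sum_{\gamma\in\mathcal G}\Big|\int_0^1H(s,\gamma(s))\chi_\gamma(s)\,ds\Big|^{12}\le C_\varepsilon R^{1+\varepsilon}\|H\|_{L^2_sL^\infty_w}^{12}.
$$

*Proof.* Put $\delta=\varepsilon/24$ and $L=N^{-3}$, where $N$ is a large integer to be chosen in terms of $\delta$.

**Step 1: normalization.** Using smooth multipliers in $\zeta$, at a cost depending only on $N$, we may assume that $\widehat H$ is supported in $|\zeta-\zeta_0|\le N^{-3}$ with $|\zeta_0|\approx1$. After a shear $w\mapsto w+\gamma(s)$, we may assume $0\in\mathcal G$.

For $c\in\mathbb R^4$, define $\gamma_c$ by McShane's extension formula:
$$
J\gamma_c=c,\qquad\gamma_c^{(4)}(s)=\min_{\gamma\in\mathcal G}\big(\gamma^{(4)}(s)+L|c-J\gamma|\big).
$$
Then $\gamma_{J\gamma}=\gamma$ for $\gamma\in\mathcal G$, and $\|\gamma_c^{(4)}-\gamma_{\tilde c}^{(4)}\|_\infty\le L|c-\tilde c|$. In Steps 2–4, implicit constants are independent of $N$.

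**Step 2: coordinates.** Let $I\subset[0,1]$ have length $\ell$, and write $s=s_I+\ell y$. The map $c\mapsto(\gamma_c^{(j)}(s_I)/j!)_{j\le3}$ is a bounded unipotent linear map plus an $O(L)$-Lipschitz map. For large $N$ it is therefore a bi-Lipschitz bijection of $\mathbb R^4$.

Thus $b=J_I\gamma_c$ is a coordinate system, with $db\approx\ell^6dc$ and $|c-\tilde c|\lesssim\ell^{-3}|b-\tilde b|$. Taylor's formula gives
$$
(\gamma_c-\gamma_{\tilde c})(s)=\sum_{j=0}^3(b_j-\tilde b_j)y^j+e(y),\qquad\|e\|_{C^4[0,1]}\lesssim L\ell|b-\tilde b|.\tag{4.1}
$$

Put $\zeta'=N^3(\zeta-\zeta_0)$. Any $C^3$ function $m(y,\zeta')$ on $[0,1]\times[-1,1]$ has, after periodic extension, an expansion
$$
m=\sum_{n\in\mathbb Z^2}m_ne^{i(n_1y+n_2\zeta')},\qquad|m_n|\lesssim\|m\|_{C^3}\langle n\rangle^{-3},\quad\langle n\rangle=1+|n|.\tag{4.2}
$$
Let $H_n$ be obtained by multiplying $\widehat H$ by the $n$th exponential. Then $\|H_n(s,\cdot)\|_\infty=\|H(s,\cdot)\|_\infty$.

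**Step 3: the induction constant.** Write $b=(b_0,b_*)\in\mathbb R\times\mathbb R^3$, and set
$$
\mathcal T_IH(c)=\int_IH(s,\gamma_c(s))\,ds,\qquad W_I(c)=\Big(1+\frac{|b_0|}R+\frac{|b_*|}{R\ell}\Big)^{-10}.
$$
Let $\mathfrak D(\ell)$ be the least constant such that
$$
\|\mathcal T_IH\|_{L^{12}(W_Idc)}\le\mathfrak D(\ell)\|H\|_{L^2(I;L^\infty)}
$$
for all $I$ of length $\ell$ and all $H$ with the above frequency support. We have $|\mathcal T_IH|\le\ell^{1/2}\|H\|_{L^2(I;L^\infty)}$ and $\int W_I\,dc\lesssim\ell^{-6}R(R\ell)^3$. Hence
$$
\mathfrak D(\ell)\lesssim R^{1/12}(R\ell)^{1/4}.\tag{4.3}
$$

**Step 4: the recursion.** We claim that
$$
\mathfrak D(\ell)\le C_\delta N^\delta\,\mathfrak D(\ell/N)\qquad\text{if }R\ell\ge N^3.\tag{4.4}
$$
Divide $I$ into $N$ equal intervals $I'$. Tile $b$-space by cubes $Q$ of side $N^3$, with centres $b^Q=J_I\gamma_{c^Q}$, and put $\lambda_Q=1+N^{-3}|b-b^Q|$. Define
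$$
\mathsf E^Q_{I'}H(b)=\int_{I'}H(s,\gamma_{c^Q}(s))\exp\Big(i\zeta_0\sum_{j=0}^3(b_j-b_j^Q)y^j\Big)ds,
$$
and define $\mathsf E^Q_I$ in the same way.

Write $\mathcal T_{I'}H$ and $\mathsf E^Q_{I'}H$ as integrals of $\widehat H$. By (4.1), their phases differ by
$$
N^{-3}\zeta'\sum_j(b_j-b_j^Q)y^j+\zeta e(y).
$$
This has $C^3$ norm $O(\lambda_Q)$ in $(y,\zeta')$. So (4.2) gives
$$
|\mathcal T_IH|\lesssim\sum_n\langle n\rangle^{-3}|\mathsf E^Q_IH_n|\ \text{ on }Q,\qquad
|\mathsf E^Q_{I'}H|\lesssim\lambda_Q^3\sum_n\langle n\rangle^{-3}|\mathcal T_{I'}H_n|\ \text{ on }\mathbb R^4 .
$$
The modulus of $\mathsf E^Q_{I'}H$ is independent of $b_0$. Applying Theorem A between these two inequalities yields
$$
\|\mathcal T_IH\|_{L^{12}(Q,db)}\le C_\delta N^\delta\sum_{n,n'}\langle n\rangle^{-3}\langle n'\rangle^{-3}\Big(\sum_{I'}\|\mathcal T_{I'}H_{n+n'}\|^2_{L^{12}(\lambda_Q^{-264}db)}\Big)^{1/2}.
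$$

Since $R\ell\ge N^3$, the weight $W_I$ is comparable to $W_I(c^Q)$ on $Q$, and $\sum_QW_I(c^Q)\lambda_Q^{-264}\lesssim W_I$. Also, (4.1) with $\tilde c=0$ gives
$$
|(J_{I'}\gamma_c)_0|\lesssim|b|,\qquad|(J_{I'}\gamma_c)_*|\lesssim N^{-1}(|b_*|+\ell|b_0|),
$$
so $W_I\lesssim W_{I'}$. Multiply the estimate on $Q$ by $W_I(c^Q)^{1/12}$, take the $\ell^{12}$ norm in $Q$, and use Minkowski's inequality. This gives (4.4), because the squares of the norms $\|H\|_{L^2(I';L^\infty)}$ add up to $\|H\|^2_{L^2(I;L^\infty)}$.

**Step 5: conclusion.** Choose $N$ so large that the constant in (4.4) satisfies $C_\delta\le N^\delta$. Iterate (4.4) until $R\ell<N^3$, and then use (4.3). This gives $\mathfrak D(1)\le C_NR^{1/12+2\delta}$.

If $\gamma\in\mathcal G$ and $|c-J\gamma|<1/2$, apply (4.2) with $I=[0,1]$ to $m=\chi_\gamma e^{i\zeta(\gamma-\gamma_c)}$. We get
$$
\Big|\int_0^1H(s,\gamma(s))\chi_\gamma(s)\,ds\Big|\lesssim\sum_n\langle n\rangle^{-3}|\mathcal T_{[0,1]}H_n(c)|.
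$$
The balls $|c-J\gamma|<1/2$ are disjoint, and $W_{[0,1]}\approx1$ on them. Taking $L^{12}$ norms over their union completes the proof. ∎

## 5. The geometry of two nearby circles

Label a circle by $X=(\xi,E)$, so that its radius is $t=\kappa^2E-\kappa\xi$. The arc (3.1) is the graph of a diffeomorphism $T_X:U\mapsto V$. Both $T_X$ and its inverse have uniformly bounded derivatives for $Y$ in a fixed neighbourhood of $\mathcal Y(\kappa,t)$.

Let $c_0,\kappa_0>0$ be sufficiently small absolute constants. We consider pairs $z=(X_1,X_2)$ with radii in $[1,2]$ and $0<|X_1-X_2|\le2c_0$. Put
$$
D=E_2-E_1,\qquad\tau=t_2-t_1=\kappa^2D-\kappa(\xi_2-\xi_1).\tag{5.1}
$$
Call $z$ *steep* if $|D|\ge|\xi_2-\xi_1|$, and *flat* if $|D|\le|\xi_2-\xi_1|$. We treat three cases together.

| Case | Admissible pairs | Curve $\gamma_z$ | Constant $\nu$ |
|---|---|---|---|
| I | all | $T_{X_2}\circ T_{X_1}^{-1}$ | $\kappa^3$ |
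| II | steep | $T_{X_2}\circ T_{X_1}^{-1}$ | $1$ |
| III | flat, with $\kappa\le\kappa_0$ | $T_{X_2}^{-1}\circ T_{X_1}$ | $\kappa^2$ |

The argument $s$ of $\gamma_z$ is the $V$-coordinate (Cases I, II) or the $U$-coordinate (Case III) of a point on the first arc. Let $\mathcal I_z$ be the interval of those $s$ for which $\operatorname{dist}(Y,\mathcal Y(\kappa,t_1))\le c_0$.

**Lemma 5.** Let $z$ be admissible and $\rho=|X_1-X_2|$.

(a) $\|\gamma_z-\mathrm{id}\|_{C^3(\mathcal I_z)}\lesssim\rho$.

(b) If $\tilde z=(X_1,\tilde X_2)$ is also admissible and $s\in\mathcal I_z$, then
$$
|\xi_2-\tilde\xi_2|\lesssim\sum_{j\le2}|(\gamma_z-\gamma_{\tilde z})^{(j)}(s)|.
$$

(c) There is a set $\Sigma_z$ of $O(1)$ points with the following property. Put $d(s)=\min(1,\operatorname{dist}(s,\Sigma_z))$. For every $\dot z=(\dot\xi_1,\dot E_1,\dot\xi_2,\dot E_2)\in\mathbb R^4$, the variation $\phi=\dot z\cdot\nabla_z\gamma_z$ satisfies
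$$
d\,|\phi^{(4)}|+\nu\rho\,d^3|\dot\xi_1|\lesssim\sum_{j\le3}|\phi^{(j)}|\qquad\text{on }\mathcal I_z.\tag{5.2}
$$

*Proof.* Part (a) holds because $\gamma_z-\mathrm{id}$ is uniformly smooth in $(s,z)$ and vanishes when $X_1=X_2$.

For (b), regard $U$ as a function of $V$ along an arc (3.1). Then $U_V=-B/(u-x)$ and $U_{VV}=-t^2/(u-x)^3$. Both have modulus comparable to $1$, and
$$
\xi=V-\frac{U_V(1+\kappa^2U_V^2)}{U_{VV}}.
$$
So $\xi$ is a Lipschitz function of the 2-jet of $T_X$, or of $T_X^{-1}$, at any one point. Apply this to $T_{X_2}=\gamma_z\circ T_{X_1}$ in Cases I and II, and to $T_{X_2}^{-1}=\gamma_z\circ T_{X_1}^{-1}$ in Case III.

We prove (c) in four steps.

**Step 1: an identity.** Work in the unscaled coordinates. Let $y$ be the coordinate shared by the two points in the definition of $\gamma_z$. Thus $y=u$ in Cases I and II, and $y=v$ in Case III. Let $w_1,w_2$ be their other coordinates, so that $\gamma_z$ is a rescaling of $w_1\mapsto w_2$. Put
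$$
\alpha_i=y-x_i,\qquad\beta_i=w_i-x_i,\qquad\text{so that}\quad\alpha_i^2+\beta_i^2=t_i^2 .
$$
Varying the circles with $w_1$ fixed gives
$$
\alpha_1\dot y=\dot x_1(\alpha_1+\beta_1)+t_1\dot t_1,\qquad
\alpha_2\dot y+\beta_2\dot w_2=\dot x_2(\alpha_2+\beta_2)+t_2\dot t_2 .
$$
Eliminating $\dot y$, we find
$$
\alpha_1\beta_2\dot w_2=\dot x_2\,\alpha_1(\alpha_2+\beta_2)-\dot x_1\,\alpha_2(\alpha_1+\beta_1)+(\text{an affine function of }y).
$$
Since $\partial_y\beta_i=-\alpha_i/\beta_i$ and $\partial_y^2\beta_i=-t_i^2/\beta_i^3$, it follows that
$$
\partial_y^2(\alpha_1\beta_2\dot w_2)=\dot x_1\Pi_1-\dot x_2\Pi_2,\qquad
\Pi_1=\frac{t_1^2\alpha_2}{\beta_1^3}+\frac{2\alpha_1}{\beta_1}-2.\tag{5.3}
$$
Here $\Pi_2$ is obtained from $\Pi_1$ by exchanging the indices.

**Step 2: a differential equation.** In the rescaled coordinates, (5.3) reads
$$
\partial^2(\mu\phi)=\dot\xi_1\widetilde\Pi_1-\dot\xi_2\widetilde\Pi_2 .
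$$
Writing $B_i$ for the value of $B$ on the $i$th arc, we have:

- in Cases I and II, $\partial=\partial_Y=-\partial_U$, $\mu=\alpha_1B_2$ and $\widetilde\Pi_i=\kappa^3\Pi_i$;
- in Case III, $\partial=\partial_V$, $\mu=B_1\beta_2$ and $\widetilde\Pi_i=\Pi_i=-2+O(\kappa)$.

In Cases I and II,
$$
\widetilde\Pi_1=B_1^{-3}\big(t_1^2\alpha_2+2\kappa^2\alpha_1B_1^2-2\kappa^3B_1^3\big).\tag{5.4}
$$
When $X_1=X_2$, the bracket equals $t^3(\cos\theta+2\sin^2\theta\,(\cos\theta-\sin\theta))$. This exceeds $0.6$ for $\cos\theta\ge0.7$. So in every case $\mu$ and $\widetilde\Pi_i$ are uniformly smooth and have modulus comparable to $1$.

Dividing by $\widetilde\Pi_2$ and differentiating gives
$$
\mathcal L\phi:=\frac{\widetilde\Pi_2}{\widetilde\Pi_1}\,\partial\Big(\frac{\partial^2(\mu\phi)}{\widetilde\Pi_2}\Big)=\dot\xi_1\,\omega,\qquad\omega:=\partial\log\frac{\widetilde\Pi_1}{\widetilde\Pi_2}.
$$
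In the variable $s$, the operator $\mathcal L$ has order three and uniformly smooth coefficients, and its leading coefficient has modulus comparable to $1$. Where $\omega\neq0$ we have $\dot\xi_1=\mathcal L\phi/\omega$ and $\partial\mathcal L\phi=(\partial\omega/\omega)\mathcal L\phi$. Hence (5.2) follows once we find $\Sigma_z$ such that
$$
|\omega|\gtrsim\nu\rho\,d^3,\qquad d\,|\partial\omega|\lesssim|\omega|.\tag{5.5}
$$

**Step 3: Case III.** Here $\alpha_i=O(\kappa)$, and
$$
\partial_v\log|\Pi_1|=\frac3{\alpha_2+2\alpha_1-2t_1}+O(\alpha_1^2+\alpha_2^2).
$$
The function $\partial_v\log(\Pi_1/\Pi_2)$ is analytic in $(\alpha_1,\alpha_2,t_1,t_2)$ and vanishes when the circles coincide. Computing its differential at $\alpha_1=\alpha_2=0$, $t_1=t_2$ gives
$$
\partial_v\log\frac{\Pi_1}{\Pi_2}=-\frac{3(x_2-x_1+2\tau)}{4t_1^2}+O\big(\kappa(|x_2-x_1|+|\tau|)\big).
$$
For a flat pair, $|x_2-x_1|\approx\kappa\rho$, and $\tau=-(x_2-x_1)(1+O(\kappa))$ by (5.1). Since $\partial_V=\kappa\partial_v$, we get $|\omega|\approx\kappa^2\rho$ for $\kappa\le\kappa_0$. The next $v$-derivative also vanishes when the circles coincide, so $|\partial\omega|\lesssim\kappa^3\rho$. Thus (5.5) holds with $\Sigma_z=\emptyset$.

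**Step 4: Cases I and II.** The parameter on the second arc is $Y+D$. By (5.4), $\omega$ is an analytic function of the independent variables $(Y,\kappa,t_1,D,\tau)$ near the compact set
$$
\mathcal K=\{0\le\kappa\le1,\ 1\le t_1\le2,\ Y\in\mathcal Y(\kappa,t_1),\ D=\tau=0\}.
$$
At $D=0$, expansion of (5.4) gives
$$
\partial_Y\log|\widetilde\Pi_1|=-\frac3{2Y}+\kappa^2\Big(\frac3{t_2}+\frac3{4t_1}\Big)+O(\kappa^3).
$$
Using this, and also evaluating (5.4) at $\kappa=0$, we obtain
$$
\omega|_{D=0}=\frac94\kappa^2\Big(\frac1{t_2}-\frac1{t_1}\Big)+O(\kappa^3),\qquad\omega|_{\kappa=0}=-\frac{3D}{2Y(Y+D)}.
$$
Moreover $\omega=0$ when $D=\tau=0$. Therefore
$$
\omega=D\,R_1+\kappa^2\tau\,R_2\tag{5.6}
$$
with $R_1,R_2$ analytic near $\mathcal K$.

We claim that at each point of $\mathcal K$, every nontrivial combination $c_1R_1+c_2R_2$ vanishes to order at most $3$ in $Y$. At $\kappa=0$ this is clear, because $R_1=-3/(2Y^2)$ and $R_2=-9/(4t_1^2)$.

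For $\kappa>0$, the combination is a derivative of $\omega$ with respect to the second circle, at $X_2=X_1$, in a direction $(\dot x,\dot t)\ne0$. By scaling take $t=1$, and drop the indices. Differentiation of the formulas for $\Pi_i$ shows that the combination is a nonzero multiple of $\partial_y(\Theta/\Pi)$, where
$$
\Pi=-\partial_y^2\big[\alpha(\alpha+\beta)\big],\qquad
\Theta=\dot\Pi_1-\dot\Pi_2=\frac{\dot x(1+2\alpha^2)+3\dot t\alpha}{\beta^5}=\partial_y^2\Big[\frac{\dot x+\dot t\alpha}\beta\Big].
$$
Suppose it had a zero of order at least $4$. Then $\Theta-C_1\Pi$ would have a zero of order at least $5$ for some constant $C_1$. Integrate twice and multiply by $\beta$. For suitable $C_2,C_3$, the function
$$
\dot x+\dot t\alpha+C_1\alpha\beta(\alpha+\beta)+C_2\alpha\beta+C_3\beta
$$
would have a zero of order at least $7$. With $(\alpha,\beta)=(\cos\theta,\sin\theta)$, this is a trigonometric polynomial of degree at most $3$, so it would vanish identically. Its terms of degree $3$, then $2$, then at most $1$, force all five coefficients to vanish. This contradicts $(\dot x,\dot t)\neq0$ and proves the claim.

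Now let $(c_1,c_2)$ range over $S^1$. By the Weierstrass preparation theorem, near each point of $\mathcal K\times S^1$ the function $c_1R_1+c_2R_2$ is a nonvanishing analytic function times a monic polynomial in $Y$ of degree at most $3$. Choose a finite cover by relatively compact neighbourhoods of this kind. If $c_0$ is small, it contains all the points under consideration.

For a given $z$, take $(c_1,c_2)$ proportional to $(D,\kappa^2\tau)$. Collect the complex roots of those polynomials that are defined at the parameters of $z$. Replace each root by the nearest point of the $Y$-interval, and let $\Sigma_z$ consist of the corresponding points of $\mathcal I_z$. The factorizations and (5.6) give
$$
|\omega|\gtrsim(|D|+\kappa^2|\tau|)\,d^3,\qquad d\,|\partial\omega|\lesssim|\omega|.
$$
By (5.1), $|D|+\kappa^2|\tau|\gtrsim\kappa^3\rho$ for all pairs, and $|D|\gtrsim\rho$ for steep pairs. This proves (5.5). ∎

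## 6. The kernel estimate

Fix a linearization, so that each $\xi$ determines one circle $X(\xi)=(\xi,E(\xi))$. We identify $(\xi_1,\xi_2)$ with the pair $z=(X(\xi_1),X(\xi_2))$.

**Lemma 6.** Fix one of Cases I–III. Let $Z\subset\mathbb R^2$ be a measurable set of admissible pairs, with $\xi_1$ confined to an interval of length $O(1/\nu)$. Let $\Phi\in L^1\cap L^\infty$. Suppose that either $\Lambda=1$, or $\Lambda\ge2$ and $\widehat\Phi$ is supported in $\Lambda/4\le|\zeta|\le4\Lambda$. Put
$$
K(z)=\int\Phi(s)\overline{\Phi(\gamma_z(s))}\,\chi_z(s)\,ds,
$$
where $\chi_z$ is measurable in $z$, is supported where $Y\in\mathcal Y(\kappa,t_1)$, and satisfies $\|\chi_z\|_{C^3}\lesssim1$. Then
$$
\iint_Z|K|^{12}\,d\xi_1d\xi_2\lessapprox(\nu\Lambda)^{-1}\big(\|\Phi\|_3\|\Phi\|_\infty\big)^{12}.
$$

*Proof.* Normalize $\|\Phi\|_3\|\Phi\|_\infty=1$, so that $|K|\lesssim1$. The pairs with $|X_1-X_2|\le1/\Lambda$ have measure $O(1/(\nu\Lambda))$. This also settles the case $\Lambda=1$. At the cost of a logarithm, we may now assume $\rho\le|X_1-X_2|\le2\rho$ for one $\rho\ge1/\Lambda$.

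Fix $\varepsilon>0$. Let $L$ be given by Proposition 4, and let $M=M(8)$ be given by Theorem B. Constants may depend on $\varepsilon$.

**Step 1: Whitney intervals.** For each $z$, take the maximal dyadic intervals $I$ with $|I|\le c\inf_Id$ that meet $\operatorname{supp}\chi_z$, where $c$ is small. They lie in $\mathcal I_z$ and cover $\operatorname{supp}\chi_z\setminus\Sigma_z$. Since $d\approx|I|/c$ on $I$, there are $O(1)$ of each length.

Let $I$ be one of them, of length $\ell$, and let $\phi$ be any variation of $\gamma_z$. By (5.2), the function $\psi(y)=\phi(s_I+\ell y)$ satisfies $|\psi^{(4)}|\le Cc\sum_{j\le3}|\psi^{(j)}|$ with an absolute constant $C$. For $c$ small enough, Gronwall's inequality and (5.2) give
$$
\ell^4\|\phi^{(4)}\|_{L^\infty(I)}\le\frac L{2M}|J_I\phi|,\qquad|\dot\xi_1|\le\frac{C}{\nu\rho\,\ell^6}|J_I\phi|\qquad\text{for all }\dot z.\tag{6.1}
$$

For an arbitrary dyadic $I$, let $\Omega_I\subset\mathbb R^4$ be the set of all admissible pairs of circles such that $\rho\le|X_1-X_2|\le2\rho$, $I\subset\mathcal I_z$, and (6.1) holds. This definition does not involve the linearization. Let $K_I$ be the integral defining $K$, restricted to $I$.

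The Whitney intervals shorter than $1/\Lambda$ have total length $O(1/\Lambda)$. Hence
$$
|K(z)|\lesssim\Lambda^{-2/3}+\sum_{1/\Lambda\le\ell\le1}\Big(\sum_{|I|=\ell}\mathbf 1_{\Omega_I}(z)|K_I(z)|^{12}\Big)^{1/12}.
$$
There are $O(\log\Lambda)$ values of $\ell$. Also $|Z|\lesssim1/\nu$ and $\sum_{|I|=\ell}\|\Phi\|_{L^3(I)}^{12}\le\|\Phi\|_3^{12}$. It therefore suffices to prove
$$
\iint_Z\mathbf 1_{\Omega_I}|K_I|^{12}\lesssim\Lambda^\varepsilon(\nu\Lambda)^{-1}\|\Phi\|_{L^3(I)}^{12}\|\Phi\|_\infty^{12}.\tag{6.2}
$$

**Step 2: from variations to differences.** The set $\Omega_I$ is bounded. Choose $\delta>0$ with $\delta\operatorname{diam}\Omega_I\le1/\Lambda$, and consider
$$
\Gamma=\{(\delta z,J_I\gamma_z):z\in\Omega_I\}\subset\mathbb R^8 .
$$
The function $\gamma_z(s)$ and its derivatives are semialgebraic in $(s,z,\kappa)$. By the Tarski–Seidenberg theorem, $\Gamma$ is a fibre of a fixed semialgebraic set. The parameters are $\kappa,\rho,\delta$, the endpoints of $I$, and the constants in (6.1).

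Theorem B therefore splits $\Gamma$, and hence $\Omega_I$, into $O(1)$ pieces, uniformly in these parameters. For $z,\tilde z$ in one piece, integrate (6.1) along the path supplied by that theorem. With $\mathfrak d=|J_I\gamma_z-J_I\gamma_{\tilde z}|+1/\Lambda$, we get
$$
\ell^4\|(\gamma_z-\gamma_{\tilde z})^{(4)}\|_{L^\infty(I)}\le\frac L2\,\mathfrak d,\qquad|\xi_1-\tilde\xi_1|\lesssim\frac{\mathfrak d}{\nu\rho\,\ell^6}.\tag{6.3}
$$

**Step 3: counting.** Fix one piece. Sort the pairs of $Z$ in this piece into cells, according to which grid cube of side $1/\Lambda$ contains $J_I\gamma_z$.

In one cell, (6.3) confines $\xi_1$ to an interval of length $O(1/(\nu\rho\ell^6\Lambda))$. Once $\xi_1$ is fixed, so is the first circle. Lemma 5(b) then confines $\xi_2$ to an interval of length $O(1/(\ell^2\Lambda))$. Thus
$$
|\text{cell}|\lesssim\big(\nu\rho\,\ell^8\Lambda^2\big)^{-1}.\tag{6.4}
$$

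Choose one pair from each nonempty cell. Divide the chosen pairs into $16$ classes, in each of which the jets are $1/\Lambda$-separated. For each class, apply Proposition 4 to the functions $y\mapsto\Lambda(\gamma_z(s)-s)$, where $s=s_I+\ell y$, with
$$
H(y,w)=\Phi(s)\overline{\Phi(s+w/\Lambda)}.
$$
The hypotheses hold with $R=C\Lambda\rho$, by (6.3) and Lemma 5(a). Moreover,
$$
\|H\|_{L^2_yL^\infty_w}\le\ell^{-1/3}\|\Phi\|_{L^3(I)}\|\Phi\|_\infty .
$$
Since $ds=\ell\,dy$ and the representatives were arbitrary, we obtain
$$
\sum_{\text{cells}}\ \sup_{\text{cell}}|K_I|^{12}\lesssim\Lambda^{1+\varepsilon}\rho\,\ell^{8}\,\|\Phi\|_{L^3(I)}^{12}\|\Phi\|_\infty^{12}.
$$
On multiplying by (6.4), the powers of $\rho$ and $\ell$ cancel. This gives (6.2). ∎

## 7. Proof of Proposition 3

### Reduction to locally bounded inputs

Put $[F]_m=(\|F\|_{3,m}\|F\|_{\infty,m})^{1/2}$. It suffices to prove (3.4) and (3.5) with each $\|\cdot\|_{a,m}$ replaced by $[\,\cdot\,]_m$.

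To see this, let $n_k=\|F\|_{L^a[k,k+1]}$. On $[k,k+1]$, let $F^0$ be the part of $F$ where $|F|\le n_k$. For $i\ge1$, let $F^i$ be the part where $2^{i-1}n_k<|F|\le2^in_k$. Then
$$
\|F^i\|_{\infty,m}\le2^i\|F\|_{a,m},\qquad\|F^i\|_{3,m}\lesssim2^{i(1-a/3)}\|F\|_{a,m}.
$$
Since $a>6$, we get $\sum_i[F^i]_m\lesssim\|F\|_{a,m}$. Decompose $G$ in the same way and use the sublinearity of $S$.

### The two kernels

Let $\mathcal S(\xi)$ be a linearization of $S(P_{\Lambda_1}F,P_{\Lambda_2}G)$. Define
$$
\Xi_{jk}=\{\xi:X(\xi)\in c_0([j,j+1)\times[k,k+1))\}.
$$
Since $\kappa^2E-\kappa\xi\in[1,2]$, for fixed $k$ the sets $\Xi_{jk}$ lie in one interval of length $O(1/\kappa)$. In particular, only $O(1/\kappa)$ of them are nonempty.

Choose a Schwartz function $\varphi$ with $|\varphi|\ge1$ on $[-20,20]$ and $\operatorname{supp}\widehat\varphi\subset[-1/2,1/2]$. Set
$$
F_k=\varphi(\cdot-c_0k)P_{\Lambda_1}F,\qquad G_j=\varphi(\cdot-c_0j)P_{\Lambda_2}G,
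$$
$$
f_k=(\|F_k\|_3\|F_k\|_\infty)^{1/2},\qquad g_j=(\|G_j\|_3\|G_j\|_\infty)^{1/2}.
$$
Then $\|(f_k)\|_{\ell^m}\lesssim[F]_m$ and $\|(g_j)\|_{\ell^m}\lesssim[G]_m$. We may ignore indices with $f_kg_j=0$.

For $\xi\in\Xi_{jk}$, absorb the factors $1/\varphi$ into the amplitude to write
$$
\mathcal S(\xi)=\int F_k(U)\,\big[G_j(T_{X(\xi)}U)\chi_\xi(U)\big]\,dU=\int G_j(V)\,\big[F_k(T_{X(\xi)}^{-1}V)\tilde\chi_\xi(V)\big]\,dV .
$$
Let $K_G(\xi_1,\xi_2)$ be the $L^2$ inner product of the first bracket at $\xi_1$ and at $\xi_2$. Define $K_F$ in the same way from the second bracket.

After a change of variable, $K_G$ has the form in Lemma 6 for Cases I and II, with $\Phi=G_j$. Likewise $K_F$ has that form for Case III, with $\Phi=F_k$. The frequencies $\Lambda_1,\Lambda_2$ are at least $\Lambda$, so the conclusion of Lemma 6 holds with $\Lambda$ for both kernels.

The integrals above are over intervals of bounded length that depend only on $j,k$. On these intervals, the $L^2$ norms of $F_k$ and $G_j$ are $O(f_k)$ and $O(g_j)$. In particular,
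$$
|\mathcal S|\lesssim f_kg_j,\qquad|K_G|\lesssim g_j^2,\qquad|K_F|\lesssim f_k^2 .
$$

### Proof of (3.4)

Let $\psi$ have norm one in $L^{12/11}(\Xi_{jk})$. Cauchy–Schwarz in $U$, Hölder's inequality and Case I of Lemma 6 give
$$
\Big|\int\mathcal S\psi\Big|^2\lesssim f_k^2\iint|K_G(\xi_1,\xi_2)\psi(\xi_1)\psi(\xi_2)|\le f_k^2\|K_G\|_{L^{12}(\Xi_{jk}^2)}\lessapprox(\kappa^3\Lambda)^{-1/12}f_k^2g_j^2 .
$$
Thus $\|\mathcal S\|_{L^{12}(\Xi_{jk})}\lessapprox(\kappa^3\Lambda)^{-1/24}f_kg_j$. Summing twelfth powers over $j,k$ proves (3.4).

### Proof of (3.5)

We use $K_G$ on steep pairs and $K_F$ on flat pairs. If $\kappa>\kappa_0$, declare instead that all pairs are steep and none are flat, and use Case I in place of Case II. This is harmless because then $\kappa\approx1$.

For nonempty $\Xi_{jk}$, put
$$
A_{jk}=\frac1\Lambda+g_j^{-24}\iint_{\Xi_{jk}^2,\ \rm steep}|K_G|^{12}+f_k^{-24}\iint_{\Xi_{jk}^2,\ \rm flat}|K_F|^{12}.
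$$
Fix $k$. By Case II of Lemma 6, the middle term is $\lessapprox1/\Lambda$ for each of the $O(1/\kappa)$ values of $j$. For the last terms, apply Case III once, to the union over $j$ of the flat pairs. This is possible because $F_k$ does not depend on $j$. We get
$$
\sum_jA_{jk}\lessapprox(\kappa^2\Lambda)^{-1}.\tag{7.1}
$$

Now fix $j,k$, and let $\Xi^\lambda=\{\xi\in\Xi_{jk}:|\mathcal S(\xi)|>\lambda f_kg_j\}$. This set is empty unless $\lambda\lesssim1$. For any $n$ points $\xi_1,\dots,\xi_n$ of $\Xi^\lambda$, Cauchy–Schwarz gives
$$
(n\lambda f_kg_j)^2\le\Big(\sum_i|\mathcal S(\xi_i)|\Big)^2\lesssim f_k^2\sum_{i,i'}|K_G(\xi_i,\xi_{i'})|.
$$
The diagonal terms of the last sum add up to $O(ng_j^2)$. Take $n=\lceil C\lambda^{-2}\rceil$ with $C$ large. Then any $n$ distinct points of $\Xi^\lambda$ contain a pair with $|K_G|\ge c\lambda^2g_j^2$. In the same way, they contain a pair with $|K_F|\ge c\lambda^2f_k^2$.

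Call a pair *good* if it is steep with $|K_G|\ge c\lambda^2g_j^2$, or flat with $|K_F|\ge c\lambda^2f_k^2$. Take any $n^2$ distinct points of $\Xi^\lambda$ and order them by $\xi+E(\xi)$. By the Erdős–Szekeres theorem, $\xi-E(\xi)$ is monotone along some $n$ of them. These $n$ points are pairwise flat or pairwise steep. Hence any $n^2$ distinct points of $\Xi^\lambda$ contain a good pair.

Apply Turán's theorem to a large independent uniform sample from $\Xi^\lambda$, and let the sample size tend to infinity. It follows that the good pairs in $(\Xi^\lambda)^2$ have measure at least $n^{-2}|\Xi^\lambda|^2\gtrsim\lambda^4|\Xi^\lambda|^2$. By Chebyshev's inequality, they have measure $O(\lambda^{-24}A_{jk})$. Therefore
$$
|\Xi^\lambda|\lesssim\min\big(1,\lambda^{-14}A_{jk}^{1/2}\big).
$$
Integrate against $\lambda^{13}d\lambda$, using the first bound for $\lambda\le1/\Lambda$. Since $A_{jk}\ge1/\Lambda$, this gives
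$$
\int_{\Xi_{jk}}|\mathcal S|^{14}\lessapprox A_{jk}^{1/2}f_k^{14}g_j^{14}.
$$
Finally, Cauchy–Schwarz in $j$ and (7.1) yield
$$
\|\mathcal S\|_{14}^{14}\lessapprox(\kappa^2\Lambda)^{-1/2}\Big(\sum_kf_k^{14}\Big)\Big(\sum_jg_j^{28}\Big)^{1/2}\lesssim(\kappa^2\Lambda)^{-1/2}[F]_{14}^{14}\,[G]_{28}^{14}.
$$
This proves (3.5), and completes the proofs of Theorems 1 and 2. ∎

## References

[B] T. Borges, *Survey on bilinear spherical averages and associated maximal operators*, J. Geom. Anal. **36** (2026), article 94.

[BDG] J. Bourgain, C. Demeter and L. Guth, *Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three*, Ann. of Math. **184** (2016), 633–682.

[BFOPZ] T. Borges, B. Foster, Y. Ou, J. Pipher and Z. Zhou, *Sparse bounds for the bilinear spherical maximal function*, J. Lond. Math. Soc. **107** (2023), 1409–1449.

[BHS] D. Beltran, J. Hickman and C. D. Sogge, *Variable coefficient Wolff-type inequalities and sharp local smoothing estimates for wave equations on manifolds*, Anal. PDE **13** (2020), 403–433.

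[CGY] M. Chen, S. Guo and T. Yang, *A multi-parameter cinematic curvature*, arXiv:2306.01606.

[CZ] M. Christ and Z. Zhou, *A class of singular bilinear maximal functions*, J. Funct. Anal. **287** (2024), article 110572.

[DR] G. Dosidis and J. P. G. Ramos, *The multilinear spherical maximal function in one dimension*, Proc. Edinb. Math. Soc. **67** (2024), 1045–1059.

[KP] K. Kurdyka and A. Parusiński, *Quasi-convex decomposition in o-minimal structures. Application to the gradient conjecture*, Adv. Stud. Pure Math. **43** (2006), 137–177.

[PS] M. Pramanik and A. Seeger, *$L^p$ regularity of averages over curves and bounds for associated maximal operators*, Amer. J. Math. **129** (2007), 61–103.

[W] X. Wei, *Translation continuity for the local bilinear circular maximal operator*, arXiv:2611.12273.

[Z] J. Zahl, *On maximal functions associated to families of curves in the plane*, arXiv:2307.05894.
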